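\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\phl}{\mathrm{PHL}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Prob}{\mathit{Prob}}
\newcommand{\sched}{\mathfrak{S}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\G}{\Box}
\newcommand{\F}{\Diamond}
\newcommand{\X}{\bigcirc}
\newcommand{\U}{\mathbin{\mathsf{U}}}

\begin{document}

\title{A Dichotomy for Probabilistic Hyperproperties of Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Dichotomy for Probabilistic Hyperproperties of MDPs}
\institute{}
\maketitle

\begin{abstract}
Probabilistic hyperproperties of Markov decision processes relate executions that are controlled by independent schedulers. Their model checking problem is undecidable in general. We determine exactly which relations between executions can be allowed under the probabilistic operator. For a set $\Gamma$ of LTL formulas, consider the fragment of the logic PHL that asks for schedulers meeting lower bounds on the probabilities of positive combinations of formulas from $\Gamma$ and arbitrary formulas about single executions. We prove that this fragment is decidable if and only if no formula in $\Gamma$ exhibits one of two patterns, \emph{unbounded width} and \emph{lockstep}. The criterion is itself decidable. On the decidable side, which includes joint recurrence requirements, finite-state schedulers suffice and optimal probabilities are computable rationals. A second dichotomy covers negation and quantifier alternation. In that setting a fragment is decidable exactly when its formulas are Boolean combinations of $\omega$-regular properties of single executions.
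\end{abstract}

\section{Introduction}

A hyperproperty constrains several executions of a system at once~\cite{CS10}. In a Markov decision process (MDP), executions are produced by schedulers, and in 2020 two logics were proposed that quantify over them: PHL~\cite{DFT20} and an extension of HyperPCTL~\cite{ABBD20}. Both have undecidable model checking problems. Dimitrova, Finkbeiner and Torfah gave sound but incomplete procedures for PHL and asked which fragments are amenable to verification~\cite{DFT20}.

The question is hardest when one probability involves several executions. Think of two robots that cannot communicate, controlled by schedulers $\sigma$ and $\tau$. They meet when the first is in a state labelled $a$ and the second is in a state labelled $b$. We may ask that they meet once,
\[
\exists\sigma\exists\tau.\ \prob\big(\F(a_\sigma\wedge b_\tau)\big)>c,
\]
that they meet infinitely often while each performs an LTL task of its own,
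\[
\exists\sigma\exists\tau.\ \prob\big(\G\F(a_\sigma\wedge b_\tau)\wedge\psi_\sigma\wedge\psi'_\tau\big)>c,
\]
or that they eventually stop meeting while the first keeps working,
\[
\exists\sigma\exists\tau.\ \prob\big(\F\G\neg(a_\sigma\wedge b_\tau)\wedge\G\F f_\sigma\big)>0.
\]
Each scheduler sees only its own execution, so these are problems of decentralized control. It will follow from our results that the first and the third are undecidable, and that the second is decidable for all tasks $\psi,\psi'$.

In this paper, we classify all requirements of this kind. Following the classification theorems for constraint satisfaction~\cite{Sch78,Bul11}, we fix a set $\Gamma$ of permitted relations between executions and allow all properties of single executions for free. We show that there are exactly two causes of undecidability. The first, \emph{unbounded width}, means that an execution's past cannot be summarized in finitely many ways without knowing the other executions. The second, \emph{lockstep}, means that the formula can force two schedulers to make the same choices from some point on. We call a formula \emph{tame} if it has neither. Our main theorem says that the existential positive fragment generated by $\Gamma$ is decidable if and only if every formula in $\Gamma$ is tame. There is thus a unique largest decidable fragment of this form.

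The algorithm for this fragment handles any number of history-dependent randomized schedulers and any number of probability constraints. It rests on a \emph{decoupling} principle. Suppose that a central controller satisfies a tame formula almost surely inside an end component. Then the agents can do without that controller: each runs a private simulation of the whole team and executes only its own part. The simulations are independent and need not agree with each other, yet the formula still holds almost surely. To compute exact probabilities, we apply this principle to a larger system with several copies of each agent.

We also classify the fragments that allow negation and arbitrary alternation of scheduler quantifiers. Such a fragment is decidable exactly when each of its relations splits into properties of single executions.

Our classification concerns the probabilistic operator. We leave out the path quantifiers of PHL, for which a constraint saying that two paths carry the same inputs already leads to undecidability~\cite{DFT20}.

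\paragraph{Related work}
Exact procedures for probabilistic hyperlogics are known for restricted schedulers, such as memoryless deterministic ones~\cite{ABBD20,ABCPS23}. For general schedulers, Gerlach et al.~\cite{GWABJ25,GWABJ26} decide comparisons between sums of reachability or B\"uchi probabilities. Each of their probabilities concerns one execution, which corresponds to $\Gamma=\emptyset$ here. Carelli and Finkbeiner~\cite{CF26} give decidable fragments of a logic with conditional probabilities over Markov chains.

Pontiggia et al.~\cite{PMACC25} use probabilities of joint LTL formulas for decentralized planning and prove the general problem undecidable. Algorithms for transition-independent decentralized MDPs treat finite horizons and structured or goal-oriented rewards~\cite{BZLG04,GZ04}. We know of no earlier classification by objective, and of no earlier exact algorithm for joint recurrence objectives.

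Our reductions start from probabilistic automata~\cite{Paz71,BBG08}. The idea of letting one scheduler dictate a word to another is from~\cite{DFT20}, and discounted encodings of probabilistic automata appear in~\cite{MHC03}. Our two patterns are related to the problem of deciding whether an $\omega$-regular relation is recognizable. L\"oding and Spinrath~\cite{LS19} solve that problem using slender languages. Bergstr\"a{\ss}er and Ganardi~\cite{BG23} analyse its obstructions, for which equality and eventual equality are the guiding examples. For control, the direction of the second obstruction matters: a non-recognizable relation can be tame while its complement is not.

\section{Preliminaries}

\subsection{Markov Decision Processes}

An \emph{MDP} $M=(S,\mathit{Act},\mathbf P,s_0,\mathsf{AP},L)$ has finitely many states and actions, rational transition probabilities $\mathbf P$, an initial state $s_0$, and a labelling $L:S\to 2^{\mathsf{AP}}$. Every state has an enabled action. The \emph{trace} of a path is its sequence of labels. A \emph{scheduler} maps finite histories to distributions over enabled actions. It is \emph{finite-state} if it can be implemented with finitely many memory states, where both actions and memory updates may be randomized. In a \emph{synchronous product} of MDPs, states and actions are tuples and probabilities are multiplied. A scheduler of a product is called \emph{monolithic}, since it sees all components.

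An \emph{end component} is a strongly connected sub-MDP that is closed under the successors of its actions. Maximal end components (MECs) are disjoint. The \emph{period} of a MEC is the greatest common divisor of its cycle lengths. A path \emph{ends in} a MEC if it eventually stays there. We use two standard facts~\cite{BK08}.
\begin{description}
\item[(E1)] Under every scheduler, almost every path ends in a MEC.
\item[(E2)] An $\omega$-regular property has positive probability under some scheduler iff the product of the MDP with a deterministic Rabin automaton for the property has a reachable accepting end component. This is decidable in time polynomial in the product. Choosing the actions of such a component uniformly at random gives an irreducible Markov chain that satisfies the Rabin condition almost surely.
\end{description}

\subsection{The Logic PHL}

A \emph{path formula} is an LTL formula over atoms $a_\sigma$, where $a\in\mathsf{AP}$ and $\sigma$ is a scheduler variable. A \emph{probabilistic predicate} has the form $\sum_j c_j\cdot\prob(\varphi_j)\bowtie c$, with path formulas $\varphi_j$, rational constants, and ${\bowtie}\in\{<,\le,\ge,>\}$. The formulas of PHL without path quantifiers are built from these predicates by Boolean connectives and scheduler quantifiers. Given a scheduler for each variable, one independent copy of $M$ is run per variable, and $\prob(\varphi)$ is the probability that the tuple of traces satisfies $\varphi$.\footnote{In~\cite{DFT20} all copies share one randomly drawn initial state. Schedulers see that state, so our algorithms extend to this setting by treating each initial state separately and averaging the probabilities.} The \emph{model checking problem} asks whether a given MDP satisfies a given closed formula.

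\subsection{Relations and Omega-Automata}

We identify a tuple of words of equal length with a word over the product alphabet. A path formula with variables $\sigma_1,\dots,\sigma_n$ then defines an $\omega$-regular relation $R\subseteq(A_1\times\dots\times A_n)^\omega$, where $A_i$ is the set of valuations of the atoms indexed by $\sigma_i$. We apply terminology for relations to formulas as well. Regular and $\omega$-regular relations are effectively closed under Boolean operations and projection, and every nonempty $\omega$-regular relation contains an ultimately periodic word.

The \emph{residual} of $R$ after a finite word $w$ is $w^{-1}R=\{\xi\mid w\xi\in R\}$. There are finitely many residuals, and they form a deterministic automaton. Given a deterministic Rabin automaton for $R$, the \emph{profile} of a finite word records, for each state, the state reached and the set of states visited. Whether an infinite concatenation of nonempty words lies in a given residual is an $\omega$-regular condition on their sequence of profiles.

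A \emph{split} is a nonempty proper subset $J$ of the coordinates. It lets us read $R$ as a binary relation over $A=\prod_{i\in J}A_i$ and $B=\prod_{i\notin J}A_i$.

\section{Fragments of PHL}

\subsection{Syntax}

A path formula is \emph{local} if it mentions one scheduler variable. An \emph{instance} of a path formula with variables $\sigma_1,\dots,\sigma_n$ is obtained by replacing each atom $a_{\sigma_i}$ by $r_i(a)_{\tau_i}$. Here the $r_i$ rename propositions, and the $\tau_i$ are scheduler variables that need not be distinct.

\begin{definition}[Fragments]
Let $\Gamma$ be a set of path formulas.
\begin{itemize}
\item $\phl^+(\Gamma)$ consists of the closed formulas $\exists\sigma_1\dots\exists\sigma_n.\,\Psi$, where $\Psi$ is a positive Boolean combination of predicates $\sum_jc_j\cdot\prob(\varphi_j)\bowtie c$ with $c_j\ge0$ and ${\bowtie}\in\{\ge,>\}$. Each $\varphi_j$ is a positive Boolean combination of local formulas and instances of formulas in $\Gamma$.
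\item $\phl(\Gamma)$ consists of all closed formulas without path quantifiers whose path formulas are Boolean combinations of local formulas and instances of formulas in $\Gamma$.
\end{itemize}
\end{definition}

Local formulas are closed under negation, so their probabilities can in effect carry any sign in $\phl^+(\Gamma)$. By duality, deciding $\phl^+(\Gamma)$ also decides universal formulas such as $\forall\sigma_1\dots\forall\sigma_n.\sum_jc_j\cdot\prob(\varphi_j)\le c$.

\subsection{Tame and Separable Formulas}

\begin{definition}[Width and lockstep]
Let $R\subseteq(A\times B)^\omega$.
\begin{itemize}
\item Words $u,u'\in A^t$ are \emph{interchangeable} if $(ux,y)\in R\Leftrightarrow(u'x,y)\in R$ for all $x\in A^\omega$ and $y\in B^\omega$. The \emph{width} of $R$ is the supremum, over $t$, of the number of classes of interchangeable words in $A^t$.
\item A \emph{lockstep} of $R$ consists of a finite word $(u,u')$ and nonempty words $x_0,x_1\in A^*$, $y_0,y_1\in B^*$ of one common length, such that for all $\alpha,\beta\in\{0,1\}^\omega$,
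\[
(u\,x_{\alpha_0}x_{\alpha_1}\cdots,\ u'y_{\beta_0}y_{\beta_1}\cdots)\in R
\quad\text{iff}\quad
\alpha_t=\beta_t\text{ for all but finitely many }t.
\]
\end{itemize}
\end{definition}

\begin{definition}[Tame, separable]
An $\omega$-regular relation is \emph{tame} if for every split it has finite width and no lockstep. It is \emph{separable} if it is a finite union of products $L_1\times\dots\times L_n$ of $\omega$-regular languages.
\end{definition}

Separable relations are called $\omega$-recognizable in automata theory.

\begin{example}[Joint recurrence]
Let $\psi$ be built from literals, over any number of scheduler variables, using $\wedge,\vee,\X$ and $\U$. Then $\G\F\psi$ is tame. Its width is $1$ because finite prefixes do not affect it. It defines a $G_\delta$ set, so a lockstep would make eventual equality a $G_\delta$ relation on $\{0,1\}^\omega$. This contradicts Baire's theorem, as eventual equality is dense and its complement is a dense $G_\delta$ set. \qed
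\end{example}

\begin{example}[Taking turns]
The formula $\G\F(a_\sigma\wedge\neg a_\tau)\rightarrow\G\F(\neg a_\sigma\wedge a_\tau)$ is tame. Its width is $1$. In a lockstep, a word that cycles through all four pairs $(x_i,y_j)$ is rejected, so $x_i\ge y_j$ letterwise for all $i,j$. Since $(x_i,y_i)^\omega$ is accepted, $x_i=y_i$. All four blocks are then equal, which is impossible. \qed
\end{example}

\begin{example}[Meeting, racing, avoiding]
The formulas $\F(a_\sigma\wedge b_\tau)$, $\G\neg(a_\sigma\wedge b_\tau)$ and $\neg b_\tau\U a_\sigma$ have unbounded width: prefixes with a single $a$ at different positions are not interchangeable. The formula $\F\G\neg(a_\sigma\wedge b_\tau)$ has width $1$, but it has the lockstep $x_0=\{a\}\emptyset$, $x_1=\emptyset\{a\}$, $y_0=\emptyset\{b\}$, $y_1=\{b\}\emptyset$. \qed
\end{example}

We can now state the two classification theorems.

\begin{theorem}[Dichotomy]\label{thm:main}
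Model checking $\phl^+(\Gamma)$ is decidable if and only if every formula in $\Gamma$ is tame. It is decidable whether a formula is tame.
\end{theorem}

\begin{theorem}[Dichotomy with negation]\label{thm:neg}
Model checking $\phl(\Gamma)$ is decidable if and only if every formula in $\Gamma$ is separable.
\end{theorem}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:lockstep}, \ref{thm:width} and~\ref{thm:algo} together with the next lemma, whose proof is in Appendix~\ref{app:automata}. Theorem~\ref{thm:neg} is proved in Section~\ref{sec:neg}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] Local formulas and instances of tame formulas are tame. They remain so when coordinates that they do not mention are added.
\item[(b)] Tameness of an $\omega$-regular relation is decidable.
\item[(c)] If $R$ is tame, one can compute deterministic finite automata $\mathcal D_i$ over $A_i$ and a partial map $\res$ such that
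\[(u_1,\dots,u_n)^{-1}R=\res\big(\mathcal D_1(u_1),\dots,\mathcal D_n(u_n)\big)\]
for all words $u_1,\dots,u_n$ of equal length. Here $\mathcal D_i(u)$ is the state reached on $u$.
\end{enumerate}
\end{lemma}

\subsection{Undecidability for Formulas That Are Not Tame}

Let $\varphi$ be a formula that is not tame. Fix a split that witnesses this, and let $R\subseteq(A\times B)^\omega$ be the resulting binary relation. Let $\varphi'$ be the instance of $\varphi$ that maps the variables in the split to $\sigma$, maps the others to $\tau$, and gives all atoms distinct names.

In both reductions we construct two MDPs, $M_A$ with labels in $A$ and $M_B$ with labels in $B$, and take their synchronous product $M$. The formula $\varphi'$ reads only the $M_A$-part of the execution of $\sigma$ and only the $M_B$-part of the execution of $\tau$. The unread part is merely a source of private randomness. We may therefore regard $\sigma$ as a scheduler of $M_A$ and $\tau$ as a scheduler of $M_B$. An MDP \emph{emits} a word by passing through a chain of states labelled with its letters.

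\begin{theorem}\label{thm:lockstep}
If $R$ has a lockstep, then model checking the fixed formula $\exists\sigma\exists\tau.\ \prob(\varphi'\wedge\G\F f_\sigma)>0$, where $f$ is a fresh proposition, is undecidable.
\end{theorem}

\begin{proof}
It is undecidable whether a probabilistic B\"uchi automaton $\mathcal B$ accepts some word with positive probability~\cite{BBG08}. We may assume that $\mathcal B$ has one initial state and a total transition function. Encode its letters $a\in\Lambda$ as bit strings of one length, and let $x_a$ and $y_a$ be the corresponding concatenations of lockstep blocks. By appending $(x_0,y_0)$ we may assume that $(u,u')$ is nonempty.

The MDP $M_A$ first emits $u$. In each subsequent round its scheduler picks a letter $a$, the MDP emits $x_a$, and a stored state of $\mathcal B$ is updated at random according to $a$. The proposition $f$ holds at the end of a round iff the stored state is accepting. The MDP $M_B$ first emits $u'$, and in each round emits $y_b$ for a letter $b$ picked by its scheduler. Thus $\varphi'$ holds iff the two sequences of letters eventually agree.

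If $\mathcal B$ accepts $w$ with positive probability, both schedulers play $w$. Conversely, suppose that the formula holds. By independence there is a word $w$ such that, with positive probability, the letters of $\sigma$ eventually agree with $w$ and $f$ holds infinitely often. Only countably many words eventually agree with $w$. Hence for one of them, $w'$, there is positive probability that $\sigma$ plays exactly $w'$ and $f$ holds infinitely often. The probability of playing a prefix of $w'$ and seeing a given finite run is at most the probability of that run in $\mathcal B$. So $\mathcal B$ accepts $w'$ with positive probability. \qed
\end{proof}

\begin{theorem}\label{thm:width}
If $R$ has unbounded width, then it is undecidable, given an MDP and $c\in\mathbb Q$, whether $\exists\sigma\exists\tau.\ \prob(\varphi')>c$ holds.
\end{theorem}

\begin{proof}
It is undecidable whether a probabilistic finite automaton accepts some word with probability greater than $1/2$~\cite{Paz71,GO10}. Let such an automaton have states $Q$, accepting states $F$, alphabet $\Lambda$ and acceptance probabilities $\mathit{acc}(w)$. We show that $R$ can implement an arbitrary joint reward for a pair of actions, and we use this reward to simulate the automaton.

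\smallskip\noindent
\emph{Step 1: a loop with matrices of large rank.}
For a residual $\rho$ and an $\omega$-word $\xi$, let $H^\xi_{\rho,t}$ be the $0/1$ matrix on $A^t\times B^t$ whose entry at $(x,y)$ is $1$ iff $(x,y)\xi\in\rho$. Call $(\rho,\xi)$ \emph{wide} if the ranks of these matrices are unbounded in $t$.

Choose finitely many ultimately periodic words $\xi$ that together distinguish all residuals. The interchangeability class of $x$ is determined by its rows in the corresponding matrices $H^\xi_{R,t}$. A $0/1$ matrix of rank $k$ has at most $2^k$ distinct rows. Hence $(R,\xi)$ is wide for one of these words $\xi$.

The matrix $H^\xi_{\rho,t+1}$ consists of the blocks $H^\xi_{(a,b)^{-1}\rho,t}$. So if $(\rho,\xi)$ is wide, the same holds for some successor of $\rho$. Following such successors, we find a residual $\rho$ and nonempty words $(u,u')$, $(v,v')$ such that
\[
(u,u')^{-1}R=\rho,\qquad (v,v')^{-1}\rho=\rho,\qquad (\rho,\xi)\text{ is wide}.
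\]
Let $d$ be a common multiple of $|v|$ and the period of $\xi$. The ranks are unbounded for $t$ in some class modulo $d$. If $\xi'$ is $\xi$ without its first $\ell$ letters, then $H^\xi_{\rho,t}$ is a submatrix of $H^{\xi'}_{\rho,t+\ell}$. For a suitable $\ell$ we obtain $\xi'=(r,r')^\omega$ with $|r|=d$, such that the rank of $H^{\xi'}_{\rho,T}$ is unbounded over the multiples $T$ of $d$. These data depend only on $R$.

For such a $T$, write $H=H^{\xi'}_{\rho,T}$ and replace $v,v',r,r'$ by their powers of length $T$. For $x\in A^T$ and $y\in B^T$ consider the pair of words
\begin{equation}\label{eq:words}
\big(u\,v^s\,x\,r^\omega,\ \ u'\,(v')^t\,y\,(r')^\omega\big).
\end{equation}
For $s=t$, it lies in $R$ iff $H(x,y)=1$. For $s\ne t$, membership depends on $x$ only through the action of $(x,v')$ and $(x,r')$ on residuals. Likewise, it depends on $y$ only through the action of $(v,y)$ and $(r,y)$. Partition the rows and the columns by these actions. The number of parts is bounded independently of $T$, and the rank of $H$ is at most the sum of the ranks of the resulting blocks. So by trying larger and larger $T$ we find sets $X\subseteq A^T$ and $Y\subseteq B^T$ with two properties:
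\begin{itemize}
\item the restriction of $H$ to $X\times Y$, again called $H$, has rank at least $|\Lambda|+6$;
\item for $s\neq t$, membership of~\eqref{eq:words} in $R$ does not depend on $x\in X$ and $y\in Y$.
\end{itemize}

\smallskip\noindent
\emph{Step 2: implementing a reward.}
Let $I=\Lambda\cup\{\#,\bot\}$. For $a\in I$, $q\in Q$ and $b\in\Lambda\cup\{\#\}$ define
\[
g(a,q,b)=\begin{cases}
0&\text{if }a=\bot\text{ or }a=b\in\Lambda,\\
1&\text{if }a=b=\#\text{ and }q\in F,\\
-1&\text{if }a=b=\#\text{ and }q\notin F,\\
-2&\text{otherwise.}
\end{cases}
\]
Let $\bar\mu$ and $\bar\nu$ be the uniform distributions on $X$ and $Y$. Consider the subspaces
\[
\{\alpha\in\mathbb Q^X\mid \alpha^\top\mathbf 1=\alpha^\top H\bar\nu=0\},\qquad
\{\beta\in\mathbb Q^Y\mid \mathbf 1^\top\beta=\bar\mu^\top H\beta=0\}.
\]
Each has codimension at most $2$, so the form $\alpha^\top H\beta$ has rank at least $|I|$ on them. Choose $\alpha_a$ and $\beta_a$ in these subspaces, for $a\in I$, such that $\alpha_a^\top H\beta_{a'}$ is $1$ for $a=a'$ and $0$ otherwise. For a small rational $\varepsilon>0$, the vectors
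\[
\mu_a=\bar\mu+\varepsilon\alpha_a,\qquad
\nu_{q,b}=\bar\nu+\varepsilon\sum_{a\in I}g(a,q,b)\beta_a
\]
are probability distributions, and $\mu_a^\top H\nu_{q,b}=\bar\mu^\top H\bar\nu+\varepsilon^2g(a,q,b)$.

\smallskip\noindent
\emph{Step 3: the MDPs.}
The MDP $M_A$ emits $u$ and then proceeds in rounds $0,1,\dots$. In each round its scheduler picks $a\in\Lambda\cup\{\#\}$, except that after the first $\#$ only $\bot$ is available. With probability $1/2$ the MDP emits $v$ and continues. Otherwise it \emph{stops}: it draws $x$ from $\mu_a$ and emits $xr^\omega$.

The MDP $M_B$ emits $u'$ and stores a state $q$ of the automaton, starting with the initial one. In each round its scheduler picks $b\in\Lambda\cup\{\#\}$. With probability $1/2$ the MDP emits $v'$, updates $q$ at random according to $b$ (the symbol $\#$ leaves $q$ unchanged), and continues. Otherwise it stops: it draws $y$ from $\nu_{q,b}$ and emits $y(r')^\omega$.

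Let $(a_t)$ and $(q_t,b_t)$ be the random sequences that the schedulers produce if they are never stopped. These two sequences and the two stopping rounds are mutually independent. When the stopping rounds differ, the outcome does not depend on the schedulers. Therefore
\[
\prob(\varphi')=c+\frac{\varepsilon^2}{4}\,\mathbb E[Z],\qquad Z=\sum_{t\ge0}4^{-t}g(a_t,q_t,b_t).
\]
Here $c$ is the probability of $\varphi'$ when $\bar\mu$ and $\bar\nu$ are used throughout. It is a probability in a finite Markov chain, hence a computable rational.

If both schedulers play $w\#$, then $\mathbb E[Z]=4^{-|w|}(2\mathit{acc}(w)-1)$, which is positive when $\mathit{acc}(w)>1/2$. Now suppose that $\mathit{acc}(w)\le1/2$ for all $w$, and condition on $(a_t)$. If this sequence contains no $\#$, then $Z\le0$. Otherwise it is $w\#\bot^\omega$, say with $|w|=k$. Couple the run of $\tau$ with a run that plays $w\#$, using the same transitions for as long as the actions agree. If $\tau$ first deviates in round $t\le k$, then $Z\le-2\cdot4^{-t}+4^{-k}\le-4^{-k}$, whereas the other run obtains at least $-4^{-k}$. If $\tau$ does not deviate, both runs obtain the same reward. So $\mathbb E[Z]\le4^{-k}(2\mathit{acc}(w)-1)\le0$. \qed
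\end{proof}

\section{Decoupling Independent Executions}

Fix a tame relation $R$, with automata $\mathcal D_i$ and map $\res$ as in Lemma~\ref{lem:basic}(c).

\begin{definition}[Source]
A \emph{source} is a finite irreducible Markov chain $Z$ with a start state $z_0$. Each state $z$ carries, for each coordinate $i$, a letter $\lambda_i(z)\in A_i$ and a state $d_i(z)$ of $\mathcal D_i$, such that:
\begin{itemize}
\item for every transition $z\to z'$, the automaton $\mathcal D_i$ moves from $d_i(z)$ to $d_i(z')$ on $\lambda_i(z)$;
\item the states $d_1(z_0),\dots,d_n(z_0)$ are reached on some words of equal length.
\end{itemize}
\end{definition}

Each state $z$ has a residual $\rho(z)=\res(d_1(z),\dots,d_n(z))$, and $\rho(z')=\lambda(z)^{-1}\rho(z)$ along transitions. A path from $z$ is \emph{winning} if its sequence of letters lies in $\rho(z)$. Removing a finite prefix from a path does not change whether it is winning. The source is \emph{winning} if almost every path from $z_0$ is winning.

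The next lemma is a form of the usual zero-one law for finite Markov chains (cf.~\cite{CY95}).

\begin{lemma}\label{lem:marker}
Every source $Z$ has a cycle $\gamma$ at $z_0$ with the following property: a path that contains $\gamma$ infinitely often is winning if and only if $Z$ is winning.
\end{lemma}

\begin{proof}
Take a deterministic Rabin automaton for $R$. Form its product with $Z$, restricted to the pairs $(z,q)$ in which $q$ has language $\rho(z)$. A path from $z$ is winning iff its lifting from any such pair $(z,q)$ is accepting. Every bottom strongly connected component (BSCC) contains a pair $(z_0,q)$. From there, almost every lifted path visits exactly the pairs of that BSCC infinitely often. So all BSCCs are accepting if $Z$ is winning, and none is accepting otherwise.

Enumerate the pairs $(z_0,q)$, and start with the empty path $\gamma$. For each pair in turn, extend $\gamma$ by a cycle at $z_0$ so that its lifting from this pair enters a BSCC and visits all of it. At the end, $\gamma$ has this effect from every pair $(z_0,q)$. If a path contains $\gamma$ infinitely often, the pairs that its lifting visits infinitely often form exactly a BSCC. \qed
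\end{proof}

For a split $J$, let $Z\times_JZ$ be the chain of two independent runs of $Z$, restricted to the pairs reachable from $(z_0,z_0)$. Coordinates in $J$ take their letter and automaton state from the first run, and the other coordinates take them from the second. This chain is irreducible: two paths from $z_0$ can be completed to cycles, and repeating the cycles brings both runs to $z_0$ at the same time. Hence $Z\times_JZ$ is a source.

\begin{lemma}[Decoupling]\label{lem:decouple}
Let $Z$ be a winning source for a tame relation.
\begin{enumerate}
\item[(a)] For every split $J$, the source $Z\times_JZ$ is winning.
\item[(b)] Let $\ell$ be the length of a cycle at $z_0$. Let $z_1,\dots,z_n$ be reachable from $z_0$ by paths whose lengths are congruent modulo $\ell$. If $Y_1,\dots,Y_n$ are independent runs from $z_1,\dots,z_n$, then almost surely
\[(\lambda_1(Y_1),\dots,\lambda_n(Y_n))\in\res(d_1(z_1),\dots,d_n(z_n)).\]
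\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $Z\times_JZ$ is not winning. Lemma~\ref{lem:marker} gives a cycle $\gamma$ of $Z$ and a cycle $(\gamma_1,\gamma_2)$ of $Z\times_JZ$. The latter consists of two cycles of $Z$ at $z_0$ of equal length. Put
\[
c_0=\gamma\gamma_1\gamma_2,\qquad c_1=\gamma\gamma_2\gamma_1.
\]
For $\alpha,\beta\in\{0,1\}^\omega$ consider the path $(c_{\alpha_0}c_{\alpha_1}\cdots,\ c_{\beta_0}c_{\beta_1}\cdots)$ of $Z\times_JZ$.

If $\alpha$ and $\beta$ eventually agree, this path eventually stays on the diagonal, where letters and residuals are those of $Z$. It traverses $\gamma$ infinitely often, so it is winning. If they differ infinitely often, the path contains $(\gamma_1,\gamma_2)$ infinitely often, because both $(c_0,c_1)$ and $(c_1,c_0)$ contain it. So it is not winning.

Let $x_j$ be the $J$-part of the letters along $c_j$, and let $y_j$ be the remaining part. Together with a word that leads to the residual $\rho(z_0)$, they form a lockstep. This contradicts tameness.

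(b) Apply (a) successively with $J=\{1\},\dots,\{n-1\}$. Each application replaces the law of the emitted words by the product of the law of one coordinate and the joint law of the others. In the final source all coordinates are independent and have their original laws. This proves the claim when $z_1=\dots=z_n=z_0$. In general, prefix the given paths with copies of the cycle until their lengths are equal. Independent runs from $z_0$ begin with these paths with positive probability, and conditioning on this event gives the claim. \qed
\end{proof}

The procedure of~\cite{DFT20} overapproximates independent schedulers by a monolithic one. For qualitative questions about tame formulas, nothing is lost by doing so.

\begin{corollary}
A tame formula has positive probability under some tuple of independent schedulers iff it has positive probability under some monolithic scheduler. For a fixed formula, this is decidable in polynomial time.
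\end{corollary}

\begin{proof}
One direction is immediate. For the other, add the automata $\mathcal D_i$ to the $n$ copies of $M$ and apply (E2). This gives a winning source $Z$ and a finite path to its start state. Each agent tries to follow its component of this path, and all succeed with positive probability. Agent $i$ then simulates $Z$ privately. It samples a joint action, executes the $i$th component, and samples the successors of the other components itself. Lemma~\ref{lem:decouple}(b) applies. \qed
\end{proof}

For other thresholds the two notions differ. Suppose that a fair coin sets $a$ in the first step and an action sets $b$ in the second. Then $\X a_\sigma\leftrightarrow\X\X b_\tau$ has optimal probability $1$ under monolithic schedulers and $1/2$ under independent ones. The next section computes the exact probabilities.

\section{Exact Model Checking}

Let $M$ be an MDP and let $\exists\sigma_1\dots\exists\sigma_n.\,\Psi$ be a formula of $\phl^+(\Gamma)$, where all formulas in $\Gamma$ are tame. Let $\varphi_1,\dots,\varphi_m$ be its path formulas. By Lemma~\ref{lem:basic} we can write them effectively as positive Boolean combinations of tame relations $R_1,\dots,R_k$ over $n$ traces of $M$. We refer to the $n$ executions as \emph{agents}. The procedure has four steps.

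\begin{enumerate}
\item {\bf Local automata and a clock.}
Let $\mathcal D$ be the product of all automata that Lemma~\ref{lem:basic}(c) provides for $R_1,\dots,R_k$. In $M\times\mathcal D$, the automaton has read the labels of all states before the current one. Let $\Delta$ be the least common multiple of the periods of the MECs of $M\times\mathcal D$. Let $N$ be the reachable part of $M\times\mathcal D\times\mathbb Z_\Delta$, where the last component counts steps modulo $\Delta$. The schedulers of $M$ and $N$ correspond to each other. Let $\mathcal C$ be the set of MECs of $N$.

\item {\bf Stopping distributions.}
Give every state in a MEC of $N$ an extra action \emph{stop}. A \emph{stopping scheduler} is a memoryless deterministic scheduler that stops almost surely. The MEC in which it stops has a computable rational distribution. Let $\Pi$ be the convex hull of these finitely many distributions on $\mathcal C$.

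\item {\bf Feasible patterns.}
Let $K=m+1$. The \emph{roles} of agent $i$ are the triples $(i,C,r)$ with $C\in\mathcal C$ and $1\le r\le K$. A \emph{cast} $e=(e_1,\dots,e_n)$ consists of one role of each agent. A \emph{pattern} $W$ is a set of pairs $(h,e)$, where $1\le h\le k$ and $e$ is a cast.

Consider the synchronous product of one copy of $N$ per role. We call $W$ \emph{feasible} if some monolithic scheduler of this product gives positive probability to the following $\omega$-regular event:
\begin{itemize}
\item the copy of each role $(i,C,r)$ ends in $C$, and
\item for each $(h,e)\in W$, the traces of the copies $e_1,\dots,e_n$ satisfy $R_h$.
\end{itemize}
We compute all feasible patterns using (E2).

\item {\bf Polynomial constraints.}
A \emph{weighting} $\pi$ assigns a nonnegative real to each role, such that $\big(\sum_r\pi(i,C,r)\big)_{C\in\mathcal C}\in\Pi$ for every $i$. Write $W,e\models\varphi_j$ if $\varphi_j$ evaluates to true when exactly the relations $R_h$ with $(h,e)\in W$ are set to true. Define
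\[
v_j(W,\pi)=\sum_{e\,:\,W,e\models\varphi_j}\pi(e_1)\cdots\pi(e_n).
\]
We accept iff there are a feasible $W$ and a weighting $\pi$ such that $\Psi$ holds with $v_j(W,\pi)$ in place of $\prob(\varphi_j)$. For each $W$ this is a sentence of the theory of the reals, which is decidable~\cite{Tar51}.
\end{enumerate}

We first record what the first two steps achieve.

\begin{lemma}\label{lem:mec}
\begin{enumerate}
\item[(a)] Let $s$ be a state with clock value $t_0\bmod\Delta$ in a MEC $C$ of $N$, and let $\ell$ be a positive multiple of $\Delta$. An agent that is in $C$ and chooses the actions of $C$ uniformly at random almost surely visits $s$ at a time congruent to $t_0$ modulo $\ell$.
\item[(b)] Under every scheduler of $N$, the distribution $p$ of the MEC in which the path ends belongs to $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every end component of $N$ lies in $C'\times\mathbb Z_\Delta$ for a MEC $C'$ of $M\times\mathcal D$. Every edge of $C'\times\mathbb Z_\Delta$ lies on a cycle, so its strongly connected components are end components. Thus $C$ is one of these components. The period of $C'$ divides $\Delta$, so $C$ has cycles at $s$ whose lengths are all sufficiently large multiples of $\Delta$. The agent almost surely visits $s$ infinitely often, always at times congruent to $t_0$ modulo $\Delta$. After each visit it returns at a suitable time, within a bounded number of steps, with probability bounded away from $0$.

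(b) Let $g:\mathcal C\to(0,\infty)$. Pay $g(C)$ for stopping in $C$, and $0$ for never stopping. The optimal expected payoff $\mathit{val}(s)$ is attained by a memoryless deterministic scheduler~\cite{BK08}. This scheduler stops almost surely from $s_0$, since otherwise it reaches an end component in which stopping would pay more. Under the given scheduler, $\mathit{val}$ does not increase in expectation, and $\mathit{val}\ge g(C)$ on $C$. Hence $\mathit{val}(s_0)\ge\sum_Cp(C)g(C)$. Adding a constant to $g$ changes all expectations equally, so no linear function separates $p$ from $\Pi$. \qed
\end{proof}

\begin{proposition}[Soundness]\label{prop:sound}
For every feasible pattern $W$ and weighting $\pi$, there are finite-state schedulers under which each $\varphi_j$ has probability at least $v_j(W,\pi)$.
\end{proposition}

\begin{proof}
By (E2), there are an irreducible Markov chain $Z$, obtained from an accepting end component, and a path of some length $t_0$ to a state $z_0$ of $Z$. This path, followed by a run of $Z$, almost surely satisfies the event of Step~3. As $Z$ is irreducible, the copy of a role $(i,C,r)$ lies in $C$ in every state of $Z$. Let $\ell$ be the length of a cycle at $z_0$. It is a multiple of $\Delta$, because of the clock. Agent $i$ proceeds in three phases.
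\begin{enumerate}
\item It draws a stopping scheduler at random and follows it until it would stop, in a MEC $C$. It then draws an index $r$. By the definition of a weighting, this can be arranged so that role $(i,C,r)$ is selected with probability $\pi(i,C,r)$.
\item Let $s$ be the state of this role's copy in $z_0$. The agent moves at random in $C$ until it is in $s$ at a time congruent to $t_0$ modulo $\ell$. By Lemma~\ref{lem:mec}(a), this happens almost surely.
\item It simulates $Z$ from $z_0$. In each step it samples a joint action, executes the component of its own role, and observes the successor. It samples the successors of all other copies privately. Transition probabilities in the product multiply, so the simulated run has the law of $Z$.
\end{enumerate}
This needs only finite memory.

Let $(h,e)\in W$. Equip $Z$ with the labels and automaton states of the copies $e_1,\dots,e_n$. This makes $Z$ a winning source for $R_h$. Condition on the agents having selected the cast $e$ and having all entered the third phase by some time $T$, and on their histories and memory states up to $T$. Their simulations continue as independent runs of $Z$ from states $z_1,\dots,z_n$. Each $z_i$ was reached from $z_0$ by a path of length congruent to $T-t_0$ modulo $\ell$. Moreover, $d_i(z_i)$ is the actual automaton state of agent $i$, so $\res(d_1(z_1),\dots,d_n(z_n))$ is the residual of $R_h$ after the actual traces so far. By Lemma~\ref{lem:decouple}(b), the traces of the agents satisfy $R_h$ almost surely. Since $T$ was arbitrary, $R_h$ holds almost surely whenever $e$ is selected.

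The cast $e$ is selected with probability $\pi(e_1)\cdots\pi(e_n)$. The claim follows because each $\varphi_j$ is a positive combination of the $R_h$. \qed
\end{proof}

\begin{proposition}[Completeness]\label{prop:complete}
For all schedulers $\sched_1,\dots,\sched_n$, there are a feasible pattern $W$ and a weighting $\pi$ such that $v_j(W,\pi)$ is the probability of $\varphi_j$ for every $j$.
\end{proposition}

\begin{proof}
We use the following fact (cf.~\cite{Hay21}): the mean of a bounded random vector in $\mathbb R^m$ almost surely lies in the convex hull of an infinite sequence of independent samples. Indeed, the mean lies in the relative interior of the convex hull of the support. The samples are almost surely dense in the support, and convex sets with the same closure have the same relative interior.

Let $p_i(C)$ be the probability of ending in $C$ under $\sched_i$, so that $p_i\in\Pi$ by Lemma~\ref{lem:mec}(b). Let $\nu_{i,C}$ be the law of the path under $\sched_i$, conditioned on ending in $C$. If $p_i(C)=0$, use instead any scheduler that ends in $C$ with positive probability. By (E1), the path of agent $i$ has law $\nu_i=\sum_Cp_i(C)\nu_{i,C}$. Let $V(\nu_1,\dots,\nu_n)\in\mathbb R^m$ be the vector of probabilities of $\varphi_1,\dots,\varphi_m$. The map $V$ is linear in each argument.

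Draw independent paths $X_{i,C,r}$ from $\nu_{i,C}$, for all $i$, all $C$ and all $r\ge1$. Apply the fact to the vector $V(\delta_X,\nu_2,\dots,\nu_n)$, where $X$ has law $\nu_{1,C}$ and $\delta_X$ is a point mass. Almost surely, each $\nu_{1,C}$ can be replaced by a finite convex combination of point masses at the samples $X_{1,C,r}$ without changing $V$. Fix the samples of agent~$1$ and such a replacement, and repeat the argument for agent~$2$, and so on.

Now allow any number $K$ of indices $r$ in the definition of roles. Let $\mathbf W_K$ be the random pattern of all $(h,e)$ such that $X_{e_1},\dots,X_{e_n}$ satisfy $R_h$. We have shown that almost surely $V(\nu_1,\dots,\nu_n)=v(\mathbf W_K,\pi)$ for some $K\ge m+1$ and some weighting $\pi$. There are only countably many pairs of a number $K$ and a pattern. So there are fixed $K$, $W$ and $\pi$ such that $V(\nu_1,\dots,\nu_n)=v(W,\pi)$ and $\mathbf W_K=W$ has positive probability.

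This pattern is feasible. Run the copies independently, each under the scheduler that defines its law $\nu_{i,C}$. With positive probability they all end in their prescribed MECs. Conditioned on that event, they are distributed like the samples.

It remains to reduce $K$. For one pair $(i,C)$, the vector $v(W,\pi)\in\mathbb R^m$ is affine in the weights $\pi(i,C,\cdot)$. By Carath\'eodory's theorem, we can make all but $m+1$ of them zero while preserving their sum and this vector. Do this for each pair in turn, delete $K-m-1$ roles of weight zero for each pair, and renumber. The same independent schedulers show that the remaining pattern is feasible. \qed
\end{proof}

\begin{theorem}[Correctness]\label{thm:algo}
If every formula in $\Gamma$ is tame, the procedure decides model checking for $\phl^+(\Gamma)$. Every true formula is witnessed by finite-state schedulers. Moreover, every sum $\sum_jc_j\cdot\prob(\varphi_j)$ allowed in the fragment attains a maximum over independent schedulers, and this maximum is a computable rational.
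\end{theorem}

\begin{proof}
The condition $\Psi$ is monotone in the probabilities, so the first two claims follow from Propositions~\ref{prop:sound} and~\ref{prop:complete}. By the same propositions, the last claim is about maximizing $\sum_jc_jv_j(W,\pi)$ over feasible $W$ and weightings $\pi$. For fixed $W$, this function is linear in the weights of each agent, and these range over a rational polytope. The maximum is therefore attained at a tuple of vertices. \qed
\end{proof}

\section{Model Checking with Negation and Alternation}\label{sec:neg}

Theorem~\ref{thm:neg} follows from what we have shown once we know which relations are tame together with their complements.

\begin{proposition}\label{prop:sep}
If an $\omega$-regular relation $R$ and its complement are both tame, then $R$ is separable.
\end{proposition}

\begin{proof}
We may assume $n\ge2$. For a coordinate $i$, read $R$ as a binary relation with the split $\{i\}$. Write $x\sim_ix'$ if $(x,y)\in R\Leftrightarrow(x',y)\in R$ for all $y$. It suffices to show that every $\sim_i$ has finite index. Then the tuples of representatives of its classes form a nonempty $\omega$-regular relation, so the representatives can be taken ultimately periodic. The classes are thus $\omega$-regular, and $R$ is a union of products of classes.

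Suppose that $\sim_i$ has infinite index. Start with an infinite set of pairwise inequivalent words. Repeatedly choose a word $y_j$ that divides the current set into two nonempty parts, keep an infinite part, and choose $x_j$ from the other part. This gives
\begin{equation}\label{eq:ladder}
(x_j,y_j)\in R\iff(x_l,y_j)\notin R\qquad\text{for all }l>j.
\end{equation}
For any fixed number of pairs, \eqref{eq:ladder} is an $\omega$-regular condition. So we can take $x_j=u_jv_j^\omega$ and $y_j=u'_j(v'_j)^\omega$, where all prefixes have one length and all periods have one length, at least $2$. After passing to powers of the periods and lengthening the prefixes, each period leads the relevant automata of Lemma~\ref{lem:basic}(c) back to the states reached on its prefix.

With enough pairs, the pigeonhole principle and Ramsey's theorem give four indices, renamed $1,\dots,4$ in increasing order, with two properties. First, these automaton states and the first letters of $v_j$ and $v'_j$ do not depend on $j$. Second, the profile of $(v_l,v'_j)$ depends only on whether $l<j$, $l=j$ or $l>j$. In particular, all pairs $(u_l,u'_j)$ lead to the same residual $\rho$.

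For a nonempty set $E$ of index pairs, let $Z_E$ be the source that repeatedly draws $(l,j)$ uniformly from $E$ and emits $(v_l,v'_j)$. Its start state has residual $\rho$. Consider
\[
E_1=\{(1,1),(2,2)\},\qquad E_2=\{(2,1),(3,2),(4,3)\}.
\]
All blocks of $Z_{E_1}$ have the profile of $(v_1,v'_1)$, and all blocks of $Z_{E_2}$ have that of $(v_2,v'_1)$. By~\eqref{eq:ladder}, one of the two sources is winning for $R$ and the other is winning for its complement. By Lemma~\ref{lem:decouple}(a), this remains true after decoupling along $\{i\}$.

The decoupled sources draw their index pairs uniformly from $\{1,2\}^2$ and from $\{2,3,4\}\times\{1,2,3\}$, respectively. Both sets contain pairs of all three order types. So both sources emit independent, identically distributed profiles, and the two distributions have the same support. Whether an $\omega$-regular condition holds almost surely for such a sequence depends only on the support~\cite{CY95}. This is a contradiction. \qed
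\end{proof}

\begin{proof}[of Theorem~\ref{thm:neg}]
If $\varphi\in\Gamma$ is not separable, then $\varphi$ or $\neg\varphi$ is not tame by Proposition~\ref{prop:sep}. The corresponding formulas of Theorems~\ref{thm:lockstep} and~\ref{thm:width} belong to $\phl(\Gamma)$, so model checking is undecidable.

Now let every formula in $\Gamma$ be separable. Local formulas are separable, and separability is preserved by instances and Boolean operations. For each path formula of the input, the equivalences $\sim_i$ therefore have finite index. Their classes can be computed by testing successive numbers of representatives. Let $L_1,\dots,L_p$ be the common refinement of all these partitions of the set of traces. Each $\prob(\varphi)$ is then a computable polynomial in the probabilities $\Prob_{\sched}(L_1),\dots,\Prob_{\sched}(L_p)$ of the schedulers $\sched$ that it mentions.

Etessami et al.~\cite{EKVY08} show that the vectors $(t_1,\dots,t_p)$ for which some scheduler satisfies $\Prob_{\sched}(L_j)\ge t_j$ for all $j$ form a computable rational polyhedron. Since the $L_j$ partition the traces, the points of this polyhedron with coordinate sum $1$ are exactly the attainable probability vectors. Replace each scheduler quantifier by a quantifier over these points. The result is an equivalent sentence of the theory of the reals. \qed
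\end{proof}

\section{Conclusion}

We determined which relations between executions can appear under the probabilistic operator of PHL without losing decidability. For existential positive formulas, and dually for universal ones, these are the tame relations. With negation and alternation, they are the separable relations. The difference between the two classes includes natural coordination requirements, such as meeting infinitely often, for which we obtained an exact algorithm and optimal finite-state schedulers. The proofs use only $\omega$-regularity, so they apply equally to specifications given by automata.

Three questions remain. Our procedure is not optimized, and the exact complexity of the tame fragment is open. Our fragments contain all local formulas and are closed under identifying scheduler variables. The lower bounds use both conventions, and a finer classification without them is not given here. Finally, the path quantifiers of PHL call for a classification of their own.

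\appendix
\section{Automata Constructions for Tame Relations}\label{app:automata}

Here we prove the three parts of Lemma~\ref{lem:basic}.

\begin{proof}[of Lemma~\ref{lem:basic}(a)]
A local formula has no split, so it is tame. Consider an instance of a tame formula, possibly with added coordinates, and a split of its coordinates. Assign each variable of the original formula to the side of the variable substituted for it.

If both sides receive a variable, the new binary relation is the preimage of a split of the original relation under letter-to-letter maps on the two sides. Words with interchangeable images are interchangeable, so the width is finite. The image of a lockstep would be a lockstep, so there is none.

Otherwise the new relation depends on one side only. Its width is then at most its number of residuals. It has no lockstep, because eventual equality depends on both sequences. \qed
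\end{proof}

\begin{proof}[of Lemma~\ref{lem:basic}(b)]
Fix a split. Words $u,u'\in A^t$ are interchangeable iff $(u,v)^{-1}R=(u',v)^{-1}R$ for all $v\in B^t$. This is a regular relation, so the lexicographically least members of its classes form a regular language. The width is finite iff this language is \emph{slender}, that is, has a bounded number of words of each length. Slenderness of a regular language is decidable~\cite{LS19}.

Whether given words form a lockstep depends only on the state that a deterministic Rabin automaton for $R$ reaches on $(u,u')$, and on the profiles of the four words $(x_i,y_j)$. The quadruples of profiles that occur form the finite semigroup generated by the quadruples for words of length one. We compute this semigroup, with witnessing words. For each of the finitely many candidates, the lockstep condition is an equality of two $\omega$-regular languages over $\{0,1\}^2$, which is decidable. \qed
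\end{proof}

\begin{proof}[of Lemma~\ref{lem:basic}(c)]
For $n=1$, take the automaton of residuals. Otherwise consider the split $\{i\}$. At each length, number the classes of interchangeable words in the lexicographic order of their least members. Let $\mathit{num}_i(u)$ be the number of the class of $u$. The function $\mathit{num}_i$ has finite range. Each set $\{u\mid\mathit{num}_i(u)=j\}$ is effectively regular, since it is obtained from regular relations by Boolean operations and projections. The range is found by testing $j=1,2,\dots$ until this set is empty.

Replacing one component of a tuple by an interchangeable word does not change the residual. Hence the residual after $(u_1,\dots,u_n)$ depends only on the common length and on the tuple $\bar\jmath$ of numbers $\mathit{num}_i(u_i)$. For a tuple $\bar\jmath$ and a residual $\rho$, let $T(\bar\jmath,\rho)$ be the set of lengths at which some tuple of words with numbers $\bar\jmath$ has residual $\rho$. By projection, this set is effectively ultimately periodic.

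Let $\mathcal D_i$ be an automaton whose state after $u$ determines $\mathit{num}_i(u)$ and the membership of $|u|$ in each of the finitely many sets $T(\bar\jmath,\rho)$. The states $\mathcal D_1(u_1),\dots,\mathcal D_n(u_n)$ then determine $\bar\jmath$ and the unique $\rho$ with $|u_1|\in T(\bar\jmath,\rho)$. This defines $\res$. \qed
\end{proof}

\end{document}
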